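# Effros, Vaught, Fraïssé and Non-Polishability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, a connected Polish space with exactly $\aleph_1$ types of countable dense sets. This answers the question of Hrušák and van Mill whether a Polish space must have either countably many or continuum many types. We also construct a Polish coset space on which no Polish group acts transitively. The second example is designed around the shift property that underlies Ostaszewski's proof of the Effros Theorem. Transitive Polish groups have this property, but certain piecewise-defined groups do not, and the topology of a Polish space can force all its homeomorphisms to be of the piecewise kind.

**Keywords:** countable dense sets, topological Vaught conjecture, coset spaces, micro-transitivity, shift-compactness, well-quasi-orders.

**Classification Numbers:** 54H05; 54H15; 03E15; 22F30.

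## 1 Introduction

We settle two problems on the homeomorphisms of Polish spaces that are not locally compact. Our starting point for the second is Ostaszewski's treatment [Ost] of the Effros Theorem [Eff], which separates two ingredients. Micro-transitivity amounts to *crimping*: a convergent sequence of points is produced by a null sequence of group elements. The Baire theorem in the group gives *shifting*: one group element moves a whole sequence into a prescribed large set. So a failure of shifting certifies that no Polish group accounts for the symmetries of a space. This failure also occurs in our first counterexample, by the following observation.

Let $\Pi$ be the group of permutations $g$ of $\mathbb Q$ for which $\mathbb Q$ splits into finitely many sets, on each of which $g$ is increasing. The family $\mathcal T$ of dense, co-dense subsets of $\mathbb Q$ is a dense $G_\delta$ in $2^{\mathbb Q}$. Each interval $I_j:=(j,j+1)\cap\mathbb Q$ can be moved into $\mathcal T$ by a member of $\Pi$ (Proposition 1, §2.3). However,
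$$\text{no single } g\in\Pi \text{ moves every } I_j \text{ into } \mathcal T. \tag{$*$}$$
Indeed, if $gI_1,\dots,gI_m$ are dense, we may choose $q_j\in I_j$ with $gq_1>\dots>gq_m$, and so $g$ needs at least $m$ pieces. Thus $\Pi$ merges orbits in a way that shifting forbids to a Polish group. It turns out that just $\aleph_1$ orbits remain, and that $\Pi$ can be read off from the topology of a Polish space.

Below, group actions are continuous, and $\mathfrak c:=2^{\aleph_0}$.

**Definitions. 1** (cf. [HruM1]). Countable dense subsets $D,E$ of a space $X$ have the same *type* if $h(D)=E$ for some autohomeomorphism $h$ of $X$.

**2** (cf. [Anc]). An action of $G$ on $X$ is *micro-transitive* if $Ux$ is a neighbourhood (nhd) of $x$ for each $x\in X$ and each nhd $U$ of $e_G$. The space $X$ is a *coset space* of $G$ if it is homeomorphic to $G/L$ for a closed subgroup $L$. Equivalently, $G$ has a transitive, micro-transitive action on $X$.

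Our main results are the following.

**Theorem V (Failure of the Vaught dichotomy for types).** *There is a connected Polish space $X$ with exactly $\aleph_1$ types of countable dense sets. These types are not the orbits of any Polish group acting on $X$.*

**Corollary.** *The assertion that every Polish space has either countably many or $\mathfrak c$ types of countable dense sets is equivalent to the Continuum Hypothesis.*

**Theorem P (A Polish coset space without a Polish group).** *There is a $G_\delta$-subspace $Y$ of $\mathbb R^3$ such that*

(i) *$Y$ is a coset space of a separable, metrizable, analytic group;*

(ii) *there are a countable $D\subseteq Y$ and a meagre $N\subseteq Y$ with $h(D)\cap N\neq\emptyset$ for every autohomeomorphism $h$ of $Y$.*

*In particular, no Polish group acts transitively on $Y$, and $Y$ is not a coset space of any Baire topological group, separable or otherwise.*

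Spaces with a single type are the countable dense homogeneous spaces of Bennett [Ben]. Spaces with few types were studied by Hrušák and van Mill [HruM1], who proved that a Borel space with fewer than $\mathfrak c$ types is Polish. They asked whether the dichotomy of the Corollary holds, and showed that the question is closely related to the topological Vaught conjecture; see also their survey [HruM2]. Theorem V answers their question. It does not decide that conjecture (see §4.1).

As for Theorem P, homogeneous locally compact Polish spaces are coset spaces of Polish groups, by the Effros Theorem. Van Mill [vM2] proved the same for homogeneous, strongly locally homogeneous Polish spaces. He also found a homogeneous Polish space with no transitive Polish group, but that space is not a coset space at all. In [vM1] he found an analytic space with a transitive separable metrizable group but no transitive analytic group. These results leave the question whether a *Polish coset space* is a coset space of a *Polish group* (cf. [ArhM], [Koz]). We know of no earlier answer.

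The shift argument supplies the assertions about Polish and Baire groups in both theorems. The count in Theorem V rests on Laver's solution of Fraïssé's conjecture [Lav].

## 2 Shifts, spheres, order types

### 2.1 Shifting countable sets

The next lemma is the Separation Lemma of [Ost, §3.2] together with its corollary, in the form that we need. Its conclusion is van Mill's separation property [vM3].

**Shift Lemma.** *Let a topological group $H$, which is a Baire space, act on a space $X$. Suppose that either*

(a) *the action is micro-transitive, or*

(b) *the action is transitive, $H$ is separable, and $X$ is non-meagre in itself.*

*Then for countable $D\subseteq X$ and meagre $N\subseteq X$ there is $h\in H$ with $hD\cap N=\emptyset$.*

**Proof.** Let $U\subseteq H$ be non-empty and open, and let $x\in X$. In case (a), $Ux$ is open. In case (b), countably many left translates of $U$ cover $H$, so countably many translates of $Ux$ cover $X$. In neither case is $Ux$ nowhere dense. So for closed nowhere dense $F$ the open set $\{h:hx\notin F\}$ is dense in $H$. Cover $N$ by countably many such sets $F$, and intersect over these and over $x\in D$. $\square$

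### 2.2 Spheres with countably many holes

Let $S$ be the unit sphere of $\mathbb R^3$, with geodesic metric $d$. For a compact metric space $K$, write $\mathcal H(K)$ for its Polish group of autohomeomorphisms. Put $\|h\|:=\sup_x d(hx,x)$, so that $\|h^{-1}\|=\|h\|$.

The two lemmas here are classical, and we include their short proofs. The first is the controlled form of the back-and-forth theorem of Fréchet and Brouwer (cf. [Ben]).

**Lemma 1.** *Let $F\subseteq S$ be finite, let $D,E\subseteq S\setminus F$ be countable and dense, and let $\varepsilon>0$. Then some $h\in\mathcal H(S)$ with $\|h\|<\varepsilon$ fixes $F$ pointwise and maps $D$ onto $E$.*

**Proof.** Enumerate $D$ and $E$. Starting from $h_0=\mathrm{id}$, we define $h_n=k_nh_{n-1}$, matching one new point of $D$ with one of $E$ at each step. Here $k_n$ is supported in a small disc missing $F$ and the points of $E$ already matched.

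For odd $n$, centre the disc at $h_{n-1}(x)$, where $x$ is the first unmatched point of $D$, and push the centre to a point of $E$. For even $n$, centre it at the first unmatched point of $E$, and push a point of $h_{n-1}(D)$ to the centre.

Take the disc so small that $h_n$ and $h_n^{-1}$ are uniformly within $2^{-n-1}\varepsilon$ of $h_{n-1}$ and $h_{n-1}^{-1}$ respectively. The two limits are mutually inverse, and $h:=\lim h_n$ is as required. $\square$

The second is an instance of the uniqueness of the Freudenthal compactification. Recall that a connected open subset of $S$ stays connected when countably many points are deleted.

**Lemma 2.** *For countable (possibly finite) $D,E\subseteq S$, every homeomorphism $u:S\setminus D\to S\setminus E$ extends to a member of $\mathcal H(S)$.*

**Proof.** Fix $p\in S$. Take open discs $B_n$ centred at $p$, with radii decreasing to $0$ and boundaries missing $D$. Each $u(\partial B_n)$ is a Jordan curve. Comparing components, we get $u(B_n\setminus D)=J_n\setminus E$ for one of its two complementary domains $J_n$.

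The continua $\overline{J_n}$ decrease, and $\overline{J_n}\setminus E=u(\overline{B_n}\setminus D)$. So their intersection is a continuum with at most one point outside $E$. Being countable, it is a singleton. Hence $u$ has a limit at each $p$, and so extends continuously to $S$. The same holds for $u^{-1}$, and by density the extensions are mutually inverse. $\square$

### 2.3 Piecewise increasing permutations

Let $\Pi_m$ comprise the members of $\Pi$ needing at most $m$ pieces. Then $\Pi_m^{-1}=\Pi_m$ and $\Pi_m\Pi_n\subseteq\Pi_{mn}$.

Let $\Sigma$ be the countable set of non-empty finite sequences $s=(s_1,\dots,s_n)$ of distinct rationals. Permutations of $\mathbb Q$ act on $\Sigma$ termwise. Write $\lambda(s)$ for the greatest length of a decreasing subsequence of $s$. Thus $\lambda(s)=1$ iff $s$ is increasing.

**Lemma 3.** *Let $g$ be a permutation of $\mathbb Q$.*

(i) *If $g\in\Pi_m$, then $\lambda(s)/m\le\lambda(gs)\le m\lambda(s)$ for all $s\in\Sigma$.*

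(ii) *If $\lambda(gs)\le m$ for all increasing $s\in\Sigma$, then $g\in\Pi_m$.*

**Proof.** (i) In a decreasing subsequence of $gs$ of length $l$, at least $l/m$ terms come from one piece. The corresponding terms of $s$ decrease. This gives the upper bound, and applying it to $g^{-1}$ gives the lower bound.

(ii) We use the Erdős–Szekeres labelling. Let $j(q)\le m$ be the greatest length of a chain $q_1<\dots<q_j=q$ with $gq_1>\dots>gq_j$. If $q<q'$ and $gq>gq'$, then $j(q')>j(q)$. So $g$ is increasing on each level set of $j$. $\square$

For linear orders, write $A\preceq B$ if $A$ embeds in $B$, and $A\equiv B$ if each embeds in the other. An order is *scattered* if $\mathbb Q$ does not embed in it. We use two theorems, for which see also [Ros].

**Laver's Theorem** ([Lav]). *The countable linear orders are well-quasi-ordered: for any sequence $(L_i)$ of them there are $i<j$ with $L_i\preceq L_j$.*

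**Hausdorff's Theorem.** *Let $\mathcal L_0$ comprise the orders with at most one point. For $\alpha>0$, let $\mathcal L_\alpha$ comprise the $\mathbb Z$-indexed sums of members of $\bigcup_{\beta<\alpha}\mathcal L_\beta$. Then every countable scattered order lies in some $\mathcal L_\alpha$ with $\alpha<\omega_1$.*

The following consequence is also due to Laver. We recall the argument.

**Lemma 4.** *The countable linear orders fall into at most $\aleph_1$ classes under $\equiv$.*

**Proof.** The non-scattered ones are all equivalent to $\mathbb Q$. So it suffices to show, by induction on $\alpha<\omega_1$, that $\mathcal L_\alpha$ meets only countably many classes.

Let $R$ be the countable set of classes occurring before stage $\alpha$. It has only countably many downward closed subsets, since by Laver's Theorem the complement of each is generated by finitely many minimal elements.

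Consider a sum $L_0+L_1+\cdots$ with terms from $R$. All but finitely many terms embed in infinitely many others, as otherwise some subsequence would violate Laver's Theorem. So the sum has a tail in which every term has this property. Two such tails which generate the same downward closed subset of $R$ embed in each other, term by term. So there are only countably many classes of $\omega$-indexed sums. The same holds for sums indexed by the negative integers, and hence by $\mathbb Z$. $\square$

**Proposition 1.** *If $A,B\subseteq\mathbb Q$ satisfy $A\equiv B$ and $\mathbb Q\setminus A\equiv\mathbb Q\setminus B$, then $gA=B$ for some $g\in\Pi_4$. The group $\Pi$ has exactly $\aleph_1$ orbits on $2^{\mathbb Q}$.*

**Proof.** Take increasing injections $u:A\to B$ and $v:B\to A$. The Schröder–Bernstein construction gives a bijection $A\to B$ which agrees with $u$ on a subset of $A$ and with $v^{-1}$ on the rest. Doing the same for the complements gives $g\in\Pi_4$. By Lemma 4 there are therefore at most $\aleph_1$ orbits.

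For $\alpha<\omega_1$ choose $A_\alpha\subseteq\mathbb Q$ of order type $\omega^\alpha$. In any finite partition of $A_\alpha$ some part has type $\omega^\alpha$, because a finite natural sum of smaller ordinals is smaller. So $gA_\alpha=A_\beta$ with $g\in\Pi$ implies $\alpha\le\beta$, and by symmetry $\alpha=\beta$. This gives $\aleph_1$ distinct orbits. $\square$

## 3 Proofs

### 3.1 The space $X$

We attach a sphere to each sequence $s\in\Sigma$, and let it approach an extra point $\infty$ to a depth given by $\lambda(s)$. The topology then records on which subsets of $\Sigma$ the function $\lambda$ is bounded, but not its values.

Let $o$ be the north pole of $S$. For each $n\ge1$ fix disjoint subsets $F_{n,1},\dots,F_{n,n}$ of the open southern hemisphere with $|F_{n,i}|=i$. Let $F_n$ be their union. Choose $r_n\in(0,1)$ so that the closed $r_n$-discs about the points of $F_n$ are disjoint and lie in that hemisphere.

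For $s\in\Sigma$ of length $|s|$, let $O_s$ be a copy of $S\setminus F_{|s|}$. Form the disjoint unions
$$Z:=\mathbb Q\cup\{\infty\},\qquad X:=Z\cup\bigcup\nolimits_{s\in\Sigma}O_s .$$
As a base for $X$ take the open subsets of each $O_s$, together with the following sets, for $q\in\mathbb Q$ and integers $k\ge1$:
$$V_k(q):=\{q\}\cup\bigcup_{(s,i):\,s_i=q}\{x\in O_s:\ d(x,F_{|s|,i})<r_{|s|}/k\},$$
$$W_k:=\{\infty\}\cup\bigcup_{s:\,\lambda(s)\ge k}\{x\in O_s:\ d(x,o)<1/k\}.$$
The sets $V_1(q)$, for $q\in\mathbb Q$, and $W_1$ are pairwise disjoint. Also $Z$ is closed and discrete, and its complement is dense.

**Lemma 5.** *$X$ is a connected Polish space, and $Z$ is the set of its points having no compact nhd.*

**Proof.** The space is second countable and $T_1$. We have $\overline{V_{k+1}(q)}\subseteq V_k(q)$ and $\overline{W_{k+1}}\subseteq W_k$. A closed disc in $O_s$ misses $V_k(q)$ and $W_k$ for large $k$, so is closed in $X$. Thus $X$ is regular, and so metrizable.

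Both $Z$ and $X\setminus Z$ are locally compact, so both are $G_\delta$ in a metric completion of $X$. Hence so is their union, and $X$ is Polish.

The closure of $O_s$ is the connected set $O_s\cup\{s_1,\dots,s_{|s|}\}$. Any two rationals lie in one such closure, so $X\setminus\{\infty\}$ is connected. It is dense, as $\lambda$ is unbounded. So $X$ is connected.

Finally, fix $q$ and $k$. In each of the infinitely many $O_s$ with some $s_i=q$, pick one point at distance $r_{|s|}/2k$ from $F_{|s|,i}$. This gives an infinite subset of $V_k(q)$ with no accumulation point in $X$. Points at distance $1/2k$ from $o$ do the same for $W_k$. $\square$

**Proposition 2.** *Every autohomeomorphism of $X$ fixes $\infty$ and preserves $\mathbb Q$. The permutations of $\mathbb Q$ so induced are exactly the members of $\Pi$.*

**Proof.** By Lemma 5 an autohomeomorphism $h$ preserves $Z$, so it permutes the components $O_s$ of $X\setminus Z$. It fixes $\infty$, the only point of $Z$ in the closure of no component. Let $g:=h|\mathbb Q$.

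We claim that $h(O_s)=O_{gs}$. Say $h(O_s)=O_t$. By Lemma 2, $h|O_s$ extends to some $u\in\mathcal H(S)$, and $u(F_{|s|})=F_{|t|}$. So $|s|=|t|=:n$.

Suppose that $p\in F_{n,i}$ and $u(p)\in F_{n,j}$. A sequence in $O_s$ tending to $p$ in $S$ tends to $s_i$ in $X$, and its image under $h$ tends to $t_j$. So $g(s_i)=t_j$. Since $s$, $t$ and $g$ are injective, $i$ and $j$ determine each other. Hence $u(F_{n,i})=F_{n,j}$, and counting points gives $i=j$. So $t=gs$, as claimed.

Now choose $m$ with $W_m\subseteq h(W_2)$. If $s$ is increasing, then $O_s$ misses $W_2$. So $O_{gs}$ misses $W_m$, that is, $\lambda(gs)<m$. By Lemma 3(ii), $g\in\Pi$.

Conversely, let $g\in\Pi_m$. Extend it to a bijection $h$ of $X$ by fixing $\infty$ and mapping $O_s$ to $O_{gs}$ by the identity of $S\setminus F_{|s|}$. Then $h(V_k(q))=V_k(gq)$. By Lemma 3(i), both $h$ and $h^{-1}$ map $W_{mk}$ into $W_k$. So $h$ is a homeomorphism. $\square$

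**Proposition 3.** *Countable dense sets $D,E\subseteq X$ with $D\cap Z=E\cap Z$ have the same type.*

**Proof.** We glue together a null sequence of homeomorphisms. Fix a bijection $\nu:\Sigma\to\{1,2,\dots\}$. By Lemma 1 there are $h_s\in\mathcal H(S)$, fixing $F_{|s|}$ pointwise, with
$$h_s(D\cap O_s)=E\cap O_s,\qquad \|h_s\|<r_{|s|}/\nu(s).$$
Let $h$ be $h_s$ on each $O_s$ and the identity on $Z$. Then $h$ is a bijection with $h(D)=E$, and it is continuous off $Z$.

Fix $q$ and $k$. If $\nu(s)\ge2k$, then $h$ maps $V_{2k}(q)\cap O_s$ into $V_k(q)$ and $W_{2k}\cap O_s$ into $W_k$. Only finitely many $s$ remain. Choose $l\ge2k$ so large that, for each of them, $W_l$ misses $O_s$ and $h(V_l(q)\cap O_s)\subseteq V_k(q)$. The latter is possible because $h_s$ is continuous and fixes $F_{|s|}$.

Then $h(V_l(q))\subseteq V_k(q)$ and $h(W_l)\subseteq W_k$, so $h$ is continuous. The same argument applies to $h^{-1}$. $\square$

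### 3.2 Proof of V

Every subset of $Z$ is the trace on $Z$ of a countable dense set. By Propositions 2 and 3, countable dense sets $D$ and $E$ have the same type iff

- $\infty$ belongs to both or to neither, and
- $D\cap\mathbb Q$ and $E\cap\mathbb Q$ lie in one $\Pi$-orbit.

By Proposition 1 the number of types is $2\cdot\aleph_1=\aleph_1$.

Suppose that the types are the orbits of a Polish group $H$ acting on $X$. Then $H$ acts continuously on the discrete subspace $\mathbb Q$, through members of $\Pi$, and so it acts continuously on $2^{\mathbb Q}$. By the description of types above, its orbits there are those of $\Pi$.

By Proposition 1 a single orbit $\mathcal O$ contains $\mathcal T$ and all the intervals $I_j$, since these sets and their complements are non-scattered. As $\mathcal T$ is a dense $G_\delta$ in $2^{\mathbb Q}$, the space $\mathcal O$ is non-meagre in itself, and $\mathcal O\setminus\mathcal T$ is meagre in $\mathcal O$. Case (b) of the Shift Lemma gives $h\in H$ with $hI_j\in\mathcal T$ for all $j$. This contradicts $(*)$. $\square$

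The Corollary follows, since a Polish space has at most $\mathfrak c$ countable subsets.

### 3.3 The space $Y$, and crimping

Let $C:=\{0,1\}^\omega$ be the Cantor group, with $d(a,c):=2^{-n}$ when $a$ and $c$ first differ at place $n$. Put
$$A_n(a):=\{c:d(a,c)=2^{-n}\}\qquad(n\ge0).$$
These clopen sets partition $C\setminus\{a\}$. Let $C_0=\{c_1,c_2,\dots\}$ be the subgroup of finitely supported sequences. Give $C\times S$ the maximum metric; it embeds in $\mathbb R^3$ as a family of concentric spheres. For $M\subseteq C\times S$ write $M_c:=\{x:(c,x)\in M\}$.

Define $e_k:C\to\{0,1\}$ to be $n\bmod 2$ on $A_n(c_k)$, and $0$ at $c_k$. Identify $[0,1]$ with an arc in $S$, and put
$$f:=\sum\nolimits_{k\ge1}2^{-k}e_k,\qquad K:=\overline{\{(c,f(c)):c\notin C_0\}}\subseteq C\times S.$$
The function $f$ is continuous at each point outside $C_0$. At $c_k$ the function $f-2^{-k}e_k$ is continuous, while $e_k$ takes both its values at points of $C\setminus C_0$ arbitrarily near $c_k$. Hence
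$$|K_c|=2\ \text{ for }c\in C_0,\qquad |K_c|=1\ \text{ for }c\notin C_0. \tag{$**$}$$

Fix a countable dense subgroup $\Delta$ of $\mathcal H(S)$. Let $\Gamma$ be the countable group of maps $(c,x)\mapsto(c+t,\delta x)$, with $t\in C_0$ and $\delta\in\Delta$. Each $\gamma K$ with $\gamma\in\Gamma$ also satisfies $(**)$. Put
$$M:=\bigcup\nolimits_{\gamma\in\Gamma}\gamma K,\qquad Y:=(C\times S)\setminus M.$$
Then $Y$ is a $G_\delta$, and every section $M_c$ is countable and dense in $S$.

Each $g\in\mathcal H(C\times S)$ permutes the spheres $\{c\}\times S$. Let $\mathcal A$ comprise those $g$ for which there is $a\in C$ such that

(1) on each $A_n(a)\times S$, the map $g$ agrees with a member of $\Gamma$;

(2) $g(\{a\}\times M_a)=\{b\}\times M_b$, where $g(\{a\}\times S)=\{b\}\times S$.

Members of $\mathcal A$ preserve $M$, so the subgroup $G$ of $\mathcal H(C\times S)$ which they generate acts on $Y$.

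Condition (1) is Borel in $(g,a)$. So is (2), since $M$ is the union of the graphs of countably many Borel functions, namely the $\Gamma$-translates of $c\mapsto\min K_c$ and $c\mapsto\max K_c$. So $\mathcal A$ is analytic, and hence so is $G$.

The next result is a quantitative form of crimping.

**Proposition 4.** *For $z,z'\in Y$ and $\varepsilon>0$ there is $g\in\mathcal A$ with $gz=z'$ and $\|g\|\le d(z,z')+\varepsilon$.*

**Proof.** Write $z=(a,x)$ and $z'=(b,y)$. Take a rotation $\rho$ with $\rho x=y$ and $\|\rho\|=d(x,y)$. Both $\rho M_a$ and $M_b$ miss $y$. Composing $\rho$ with a map from Lemma 1, applied with $F=\{y\}$, we obtain $h\in\mathcal H(S)$ with
$$hx=y,\qquad hM_a=M_b,\qquad \|h\|<d(x,y)+\varepsilon.$$
Choose $\delta_n\in\Delta$ converging uniformly to $h$, all satisfying the same norm bound.

Let $t_n\in C_0$ agree with $a+b$ in places $0,\dots,n$ and vanish elsewhere. Translation by $t_n$ maps $A_n(a)$ onto $A_n(b)$, and moves points by at most $d(a,b)$. Define
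$$g(a,p):=(b,hp),\qquad g(c,p):=(c+t_n,\delta_np)\quad\text{for }c\in A_n(a).$$
This is a bijection of the compact space $C\times S$. It is continuous off $\{a\}\times S$, and it is continuous at the points of $\{a\}\times S$ because $\delta_n\to h$ uniformly. So $g\in\mathcal A$, and $g$ has the stated properties. $\square$

### 3.4 Proof of P

By Proposition 4, $G$ acts transitively on $Y$, and $\{gz:g\in G,\ \|g\|<r\}$ contains the open $r$-ball of $Y$ about $z$. This proves (i). For (ii) we must control all the autohomeomorphisms of $Y$.

**Lemma 6.** *Every autohomeomorphism $h$ of $Y$ extends to one of $C\times S$.*

**Proof.** The components of $Y$ are the sets $\{c\}\times(S\setminus M_c)$. So by Lemma 2
$$h(c,x)=(\varphi(c),u_c(x))\qquad\text{for }(c,x)\in Y,$$
where $\varphi$ is a bijection of $C$ and each $u_c\in\mathcal H(S)$. Every section of $Y$ is dense in $S$, so the projection $Y\to C$ is open and onto. Hence $\varphi$ is continuous. By compactness, it remains to show that $(c,x)\mapsto u_c(x)$ is continuous at each $(a,p)\in C\times S$.

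Let $\Omega$ be a small open disc centred at $u_a(p)$. Choose an open disc $B$ centred at $p$ with $u_a(\overline B)\subseteq\Omega$ and $\partial B\cap M_a=\emptyset$. Choose $w\notin M_a$ with $u_a(w)\notin\overline\Omega$; then $w\notin\overline B$.

The compact set $\{a\}\times\partial B$ and the point $(a,w)$ lie in $Y$, where $h$ is continuous. So there are a nhd $U$ of $a$, an open set $P\supseteq\partial B$, and an open nhd $P'$ of $w$ missing $\overline B$, such that for $c\in U$
$$u_c(P\setminus M_c)\subseteq\Omega,\qquad u_c(P'\setminus M_c)\cap\overline\Omega=\emptyset.$$
Fix $c\in U$. By density, $u_c(\partial B)\subseteq\overline\Omega$. So the connected set $S\setminus\overline\Omega$ misses $u_c(\partial B)$. It meets $u_c(S\setminus\overline B)$, and so is contained in it. Therefore $u_c(B)\subseteq\overline\Omega$, as required. $\square$

Let $N:=Y\cap(C_0\times S)$, a countable union of closed nowhere dense subsets of $Y$. Let $D$ consist of one point of $Y$ above each point of $C_0$.

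Take any autohomeomorphism $h$ of $Y$, extended by Lemma 6, with base map $\varphi$. The extension preserves $M$, so $hK\subseteq\bigcup_{\gamma\in\Gamma}\gamma K$. By Baire's theorem there are $\gamma\in\Gamma$ and a non-empty relatively open $K'\subseteq K$ with $hK'\subseteq\gamma K$.

By the definition of $K$, the set $K'$ contains a point $(a,f(a))$ with $a\notin C_0$. This is the only point of $K$ above $a$. So the projection to $C$ of the compact set $K\setminus K'$ misses a nhd of $a$. Pick $c\in C_0$ in that nhd.

Both points of $K$ above $c$ lie in $K'$. Their images are two distinct points of $\gamma K$ above $\varphi(c)$. By $(**)$ for $\gamma K$, we get $\varphi(c)\in C_0$. So $h$ sends the point of $D$ above $c$ into $N$. This proves (ii).

The final assertions of Theorem P follow from (ii), by cases (b) and (a) of the Shift Lemma respectively. $\square$

## 4 Complements

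*1. The topological Vaught conjecture.* This asserts that a Polish group acting on a Polish space has either countably many or perfectly many orbits. For an infinite locally compact Polish space $L$, the homeomorphism group is Polish. Its product with the permutation group of $\omega$ acts on the Polish space of injective dense sequences in $L$, and the orbits correspond to the types. So a locally compact example with uncountably many, but not perfectly many, types would refute the conjecture. That case remains open. Our space $X$ fails to be locally compact only on a closed discrete set.

*2. Perfect sets of types.* The perfect-set form of the dichotomy fails for $X$ even under the Continuum Hypothesis. Suppose that a Cantor set $P\subseteq X^\omega$ consisted of enumerations of dense sets of pairwise different types. For $p\in P$ let $A_p$ be the set of rationals enumerated by $p$. Put $p\sqsubseteq p'$ if $A_p\preceq A_{p'}$, $\mathbb Q\setminus A_p\preceq\mathbb Q\setminus A_{p'}$, and $\infty$ occurs in both sequences or in neither.

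This relation is analytic. It is a well-quasi-order by Laver's Theorem, since finite products of well-quasi-orders are well-quasi-orders. It is antisymmetric on $P$ by Proposition 1 and §3.2.

Order $P$ as the usual Cantor set, and colour $p<p'$ according as $p\sqsubseteq p'$, $p'\sqsubseteq p$, or neither. By Galvin's theorem [Kec, 19.7], a finite colouring of pairs whose colour classes have the Baire property is constant on the pairs from some Cantor subset. That subset contains an infinite $\sqsubseteq$-antichain or an infinite strictly $\sqsubseteq$-descending sequence, a contradiction.

*3. Crimping without shifting.* It is observed in [Ost, §4.10] that micro-transitivity gives back the shift theorem when the acting group is Baire. For the shifting of countable sets, Theorem P shows that this proviso cannot be avoided by changing the group, even when the space is Polish.

*4. Connectedness.* Like van Mill's example in [vM2], the space $Y$ exploits a continuum of components. We do not know whether a connected Polish coset space must be a coset space of a Polish group.
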